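\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\title[Spaces with an addition law]{Noncommutative vector spaces with an addition law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IK}{{\mathbb K}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\reg}{reg}
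\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Let $A$ be a connected graded algebra of finite global dimension $d$ and subexponential growth. We show that if the `points' of $A$ can be added inside a noncommutative power of $A$, then $A$ is Artin--Schelter regular and its Gelfand--Kirillov dimension is exactly $d$. When $A$ is Koszul, its Poincar\'e series is that of the polynomials in $d$ variables. The result covers the algebras attached to an arbitrary invertible solution of the Yang--Baxter equation, and more generally all connected graded braided Hopf algebras, over any field. We do not assume that $A$ is finitely generated, noetherian, or a domain. If $A$ is also coherent, it is a noetherian domain. The proofs rest on exact functors which turn minimal resolutions over $A$ into minimal resolutions over a commutative polynomial algebra.
\end{abstract}

\maketitle
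\tableofcontents
\parskip = 1 ex

\section{Introduction and motivations}

The regular algebras of Artin and Schelter \cite{as87} are the usual candidates for coordinate algebras of noncommutative vector spaces. They are defined by three conditions: finite global dimension, polynomial growth, and the Gorenstein property, which is a form of Poincar\'e duality. It has long been conjectured that the Gelfand--Kirillov dimension of such an algebra equals its global dimension, and that the algebra is a noetherian domain.

The Yang--Baxter equation is a main source of examples. Dubois-Violette and Landi \cite{dvl1} use an involutive solution $\cR$ to build noncommutative products of Euclidean spaces, and show that the coordinate algebras are Gorenstein, with the classical Poincar\'e series. Their argument is the one of Gurevich \cite{gu90}, and it needs a quadratic equation for $\cR$. This is a real restriction. The products of \cite{dvl1} turned out to be $\theta$-deformations up to signs \cite{dvl2}, while the $\cR$-matrices of the quantum Euclidean spaces of \cite{frt90} already have three eigenvalues. For a general $\cR$ the natural algebra, the Nichols algebra, need not even be quadratic; the problem of its regularity was raised in \cite{an03}.

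We show here that what produces regularity is the possibility of adding vectors. Any $\cR$-matrix tells how to commute $n$ copies $x_1,\dots,x_n$ of the coordinates, and it does so in such a way that
$$
x_1+\dots+x_n
$$
obeys the same relations as each $x_i$. This is Majid's braided addition \cite{ma93}. Our main result, Theorem~\ref{main}, uses only a weak form of it. For a connected graded braided Hopf algebra $A$ of finite global dimension $d$, over any field and with any invertible braiding, it gives the following alternative:

\begin{quote}
\emph{either $A$ has exponential growth, or $A$ is Artin--Schelter regular and $\GK A=d$.}
\end{quote}

\noindent
In the second case $A$ is finitely presented and its Poincar\'e series is
$$
P_A(t)=\frac{1}{(1-t)^d\,q(t)} ,
$$
where $q$ is a product of cyclotomic polynomials and has nonnegative coefficients. One has $q=1$ exactly when $A$ is Koszul. Thus, for all these algebras, the conjectured equality of dimensions holds, and the Gorenstein property comes for free.

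Statements of this kind go back to the theorems of Hopf and Borel on commutative Hopf algebras. They are known for cocommutative Hopf algebras \cite{fht91} and for ordinary connected graded Hopf algebras in characteristic zero \cite{bgz16,zsl19}. For diagonal braidings one has at one's disposal the Poincar\'e--Birkhoff--Witt bases of \cite{kh99}. No such basis is available for a general braiding, and the recent work \cite{ahv26,ant26} starts from a noetherian hypothesis.

Our method is different. The linear combination $z_1x_1+\dots+z_dx_d$, with commuting variables $z_i$, defines a homomorphism from $A$ to a polynomial algebra with noncommutative coefficients. We prove that this homomorphism is flat. It therefore carries a minimal resolution over $A$ to a family of minimal resolutions over $\IK[z_1,\dots,z_d]$. An averaging argument of F\o lner type then brings the duality theory of the polynomial algebra back to $A$.

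We do not settle the noetherian conjecture for these algebras. We reduce it, in Section~\ref{se:noeth}, to either one of two properties: the coherence of $A$, or the absence of zero divisors in its $d$-th noncommutative power.

\subsubsection*{Notation}
The ground field $\IK$ is arbitrary. A graded algebra is $\IN$-graded, with $A_0=\IK$ and all $A_n$ finite-dimensional; we put $A_+=\oplus_{n>0}A_n$. Unless otherwise stated, $A$-modules are graded right modules, bounded below, with finite-dimensional components. We write
$$
P_M(t)=\sum_n \dim M_n\,t^n,\qquad M(j)_n=M_{j+n},\qquad \beta_{ij}(M)=\dim\Tor_i^A(M,\IK)_j .
$$
The remaining terminology, and the facts of commutative algebra that we use, are in Appendix~\ref{app}.

\section{Additions on noncommutative spaces}

\subsection{General definitions}
Let $Z=\oplus_{\alpha\in\IN^n}Z_\alpha$ be an $\IN^n$-graded algebra with $Z_0=\IK$ and finite-dimensional components. We also regard $Z$ as graded by the total degree $|\alpha|$. Let $e_1,\dots,e_n$ be the standard basis of $\IN^n$. The projection of $Z$ onto $\oplus_pZ_{pe_i}$ is an algebra homomorphism. Hence a homomorphism of graded algebras $\sigma:A\to Z$ gives rise to $n$ homomorphisms
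$$
\sigma_i:A\to Z,\qquad \sigma_i(a)=\sigma(a)_{pe_i}\quad\mbox{for } a\in A_p .
$$

\begin{defi}\label{def:add}
The pair $(Z,\sigma)$ is an \emph{addition of order $n$} on $A$ if, for each $i$, the algebra $Z$ is a free graded left $A$-module through $\sigma_i$. The addition is \emph{subexponential} if $Z$ has subexponential growth.
\end{defi}

For $x\in A_1$ one has $\sigma(x)=\sigma_1(x)+\dots+\sigma_n(x)$, which explains the name. We require neither an associativity nor a commutativity of this addition.

\subsection{Noncommutative powers}
A \emph{braided Hopf algebra} will mean a graded algebra $A$ which is a braided bialgebra in the sense of \cite{ta00}, with a graded coproduct $\Delta$ and with a braiding $c$ mapping each $A_p\otimes A_r$ bijectively onto $A_r\otimes A_p$. The antipode exists by connectedness and will play no role.

\begin{prop}\label{braided}
A braided Hopf algebra $A$ of subexponential growth has subexponential additions of all orders. So does its opposite algebra.
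\end{prop}

\begin{proof}
Let $Z=A^{\otimes n}$ be the braided tensor power, with its natural $\IN^n$-grading, and let $\iota_i:A\to Z$ be the inclusion of the $i$-th factor. For $i<j$, the products $\iota_i(a)\iota_j(b)$ and $\iota_j(b)\iota_i(a)$ are $a\otimes b$ and $c(b\otimes a)$, placed in positions $i$ and $j$. As $c$ is bijective, the multiplication
$$
a_1\otimes\dots\otimes a_n\longmapsto \iota_{\pi(1)}(a_1)\cdots\iota_{\pi(n)}(a_n)
$$
is a bijection onto $Z$ for every permutation $\pi$. Thus $Z$ is free over each $\iota_i(A)$, on either side. The iterated coproduct $\sigma:A\to Z$ is an algebra homomorphism \cite{ma93,ta00}, and the counit axiom says that $\sigma_i=\iota_i$. Finally $P_Z=P_A^{\,n}$.
\end{proof}

\subsection{The algebras of an $\cR$-matrix}\label{se:R}
Let $V$ be a finite-dimensional space and let $\cR$ be any invertible operator on $V\otimes V$ such that
$$
(\cR\otimes 1)(1\otimes\cR)(\cR\otimes 1)=(1\otimes\cR)(\cR\otimes 1)(1\otimes\cR).
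$$
The tensor algebra $T(V)$ is a braided Hopf algebra in which $V$ is primitive. The component in $V\otimes V$ of the coproduct of a quadratic element $r$ is $(1+\cR)r$, so the elements of $\ker(1+\cR)$ are primitive. By the Yang--Baxter equation this subspace is preserved when it is braided past $V$. Hence
\begin{equation}\label{AR}
A_{\cR}=T(V)/\big(\ker(1+\cR)\big)
\end{equation}
is a braided Hopf algebra. Since $\cR$ may be rescaled, any one of its eigenspaces can serve as space of relations. If $\cR^2=1$ and the characteristic is not $2$, the relations read $x^ax^b=\sum_{c,d}\cR^{ab}_{cd}\,x^cx^d$, as in \cite{dvl1}. The Nichols algebra of $\cR$ is the smallest graded braided Hopf quotient of $T(V)$ which contains $V$.

\section{From noncommutative to commutative modules}

\subsection{A generic linear combination}
Let $(Z,\sigma)$ be an addition of order $n$ on $A$. Put $S=\IK[z_1,\dots,z_n]$ and $Z[z]=Z\otimes S$. Since $Z$ is $\IN^n$-graded, the formula
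\begin{equation}\label{phi}
\varphi(a)=\sum_{\alpha}\sigma(a)_\alpha\, z^\alpha
\end{equation}
defines an algebra homomorphism $\varphi:A\to Z[z]$. We use it to make $Z[z]$ a left $A$-module.

\begin{lemm}\label{free}
For each $i$, the localization $Z[z][z_i^{-1}]$ is a free left $A$-module.
\end{lemm}

\begin{proof}
Choose an $\IN^n$-graded complement $U$ of $\sigma_i(A_+)Z$ in $Z$. By freeness, $a\otimes u\mapsto\sigma_i(a)u$ is a bijection $A\otimes U\to Z$. We claim that the $A$-linear map
$$
A\otimes U\otimes S[z_i^{-1}]\longrightarrow Z\otimes S[z_i^{-1}],\qquad a\otimes u\otimes s\longmapsto\varphi(a)us ,
$$
is bijective too. For each $m$ it sends $(A\otimes U)_m\otimes S[z_i^{-1}]$ to $Z_m\otimes S[z_i^{-1}]$, and these are free $S[z_i^{-1}]$-modules of the same finite rank. Give $Z_\alpha$ and $A\otimes U_\alpha$ the weight $\sum_{j\ne i}\alpha_j$. For $a\in A_p$ and $u\in U_\alpha$,
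$$
\varphi(a)u=z_i^{\,p}\,\sigma_i(a)u+(\mbox{terms of larger weight}).
$$
So the map is block triangular, and its diagonal blocks are invertible.
\end{proof}

\subsection{The transfer of resolutions}
From here to the end of Section~\ref{se:noeth}, the algebra $A$ has finite global dimension $d\geq1$, and $(Z,\sigma)$ is a subexponential addition of order $d$. (If $d=0$ then $A=\IK$.) Thus $S$ has $d$ variables. We put
$$
w_m=\dim Z_{\le m},\qquad s_n=\dim S_n,\qquad a_n=\dim A_n ,
$$
all three being zero for negative indices.

For $a\in A_p$, the element $\varphi(a)$ has degree $p$ in $Z$ and degree $p$ in $z$. It follows that, for any $A$-module $M$, the space $M\otimes_AZ[z]$ has two gradings. We give $x\otimes\zeta s$, with homogeneous $x\in M$, $\zeta\in Z$ and $s\in S$,
$$
\mbox{the \emph{level}}\quad\deg x+\deg\zeta\qquad\mbox{and the \emph{degree}}\quad\deg x+\deg s .
$$
Multiplication by $S$ preserves the level. Let $\Phi_m(M)$ be the sum of the components of level at most $m$. It is an $S$-module, graded by the degree, and it is a functorial direct summand of $M\otimes_AZ[z]$. On free modules,
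\begin{equation}\label{onfree}
\Phi_m\big(A(-j)\big)=Z_{\le m-j}\otimes S(-j).
\end{equation}

\begin{prop}\label{transfer}
The functor $\Phi_m$ is exact, with values in finitely generated graded $S$-modules. It takes the minimal free resolution of $M$ to that of $\Phi_m(M)$. In particular,
\begin{equation}\label{betti}
\beta^S_{ij}\big(\Phi_m(M)\big)=w_{m-j}\,\beta_{ij}(M).
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. It has length at most $d$, and each term has finitely many generators of degree at most $m$. By \eqref{onfree}, $\Phi_m(F)$ is a complex of finitely generated free $S$-modules of length at most $d$. Its homology in position $i$ is the part of level at most $m$ of $\Tor_i^A(M,Z[z])$.

For $i>0$ this homology vanishes when any one variable is inverted, by Lemma~\ref{free}. It therefore has finite length, and the acyclicity lemma (A1) shows that it is zero. As $m$ is arbitrary, $\Tor_i^A(M,Z[z])=0$ for $i>0$. This gives the exactness. The resolution $\Phi_m(F)$ is minimal because $\varphi(A_+)\subset Z\otimes S_+$.
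\end{proof}

\subsection{Large levels}
The factors $w_{m-j}$ in \eqref{betti} can be made almost equal. Indeed, for every $r\ge1$ there is $m_r\ge r$ such that
$$
w_{m_r+r}<(1+1/r)\,w_{m_r-r},
$$
since otherwise $Z$ would grow exponentially. As $w_m$ is nondecreasing, we obtain
\begin{equation}\label{folner}
\lim_{r\to\infty}w_{m_r+j}/w_{m_r}=1\qquad\mbox{for every } j\in\IZ .
\end{equation}
In all asymptotic statements below, $m$ runs through the sequence $(m_r)$, we write $w$ for $w_m$, and every other index is kept fixed. The symbol $o(w)$ denotes a quantity whose ratio to $w$ tends to zero. These statements use only \eqref{folner}, so they remain true when $m$ is replaced by $m-j$ with $j$ fixed.

Define a formal power series with integer coefficients and constant term $1$ by
\begin{equation}\label{defq}
q(t)=\sum_nq_nt^n=\frac{1}{(1-t)^d\,P_A(t)} ,
\end{equation}
and let $h_M(n)$ be the coefficient of $t^n$ in $q(t)P_M(t)$.

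\begin{prop}\label{limit}
For every $A$-module $M$ and every $n$,
\begin{equation}\label{hilb}
\dim\Phi_m(M)_n=h_M(n)\,w+o(w).
\end{equation}
The integers $q_n$ are nonnegative, and
\begin{equation}\label{bounds}
a_n\le s_n,\qquad\beta_{ij}(\IK)\le\binom di\,q_{j-i}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{betti}, the Poincar\'e series of $\Phi_m(M)$ is
$$
(1-t)^{-d}\sum_{i,j}(-1)^iw_{m-j}\,\beta_{ij}(M)\,t^j .
$$
Each coefficient involves finitely many $j$. After division by $w$ the series therefore tends, coefficient by coefficient, to $(1-t)^{-d}P_M/P_A=qP_M$. This is \eqref{hilb}.

Taking $M=\IK$ gives $q_n\ge0$. From $qP_A=(1-t)^{-d}$ and $q_0=1$ we then get $a_n\le s_n$. The last inequality is obtained by applying (A2) to $\Phi_m(\IK)$, dividing by $w$ and passing to the limit.
\end{proof}

\subsection{The dual modules}
Let $Z^*$ be the graded dual of $Z$, with the right action $(\xi\cdot\zeta)(\eta)=\xi(\zeta\eta)$. Then $Z^*\otimes S$ is a right $Z[z]$-module, and so a right $A$-module through $\varphi$. An element of $A_p$ sends $(Z_r)^*\otimes S_n$ to $(Z_{r-p})^*\otimes S_{n+p}$. Hence
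\begin{equation}\label{defX}
X^m=\bigoplus_{n\ge0}\,(Z_{\le m-n})^*\otimes S_n
\end{equation}
is an $A$-module, graded by $n$, with $\dim X^m_n=w_{m-n}\,s_n$.

For a free $A$-module $G$ of finite rank, write $G^\vee=\Hom_A(G,A)$.

\begin{lemm}\label{dual}
There are isomorphisms, natural in the free module $G$ of finite rank,
$$
\big(X^m\otimes_AG^\vee\big)_j\simeq\Hom_S\big(\Phi_{m-j}(G),S\big)_j .
$$
\end{lemm}

\begin{proof}
For $G=A(-r)$ both sides are $(Z_{\le m-j-r})^*\otimes S_{j+r}$. A morphism $A(-r-p)\to A(-r)$ is left multiplication by some $a\in A_p$, and $\Phi_{m-j}$ turns it into left multiplication by $\varphi(a)$. The $S$-linear transpose of the latter is
$$
\xi\otimes s\longmapsto\sum_\alpha\xi\cdot\sigma(a)_\alpha\otimes z^\alpha s .
$$
This is the action of $a$ on $X^m$, which is the map induced on the left-hand side. The general case follows by additivity.
\end{proof}

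\section{Regularity of the algebras}

Throughout this section $F$ is the minimal free resolution of the trivial module $\IK$.

\subsection{The Poincar\'e series}
Proposition~\ref{limit} bounds the growth of $A$ from above. A matching lower bound comes from the last term of $F$.

\begin{lemm}\label{gen}
Let $l$ be any integer with $\beta_{dl}(\IK)\ne0$. Then every $X^m$ is generated, as an $A$-module, in degrees at most $l-d$.
\end{lemm}

\begin{proof}
Let $e$ be an element of degree $l$ in a homogeneous basis of $F_d$. Its differential is a finite sum $\sum_kf_kb_k$, where the $f_k$ belong to a homogeneous basis of $F_{d-1}$ and $b_k\in A_+$. Let $G$ be the summand of $F_{d-1}$ spanned by these $f_k$. For any $u$, the cokernel of
$$
\Hom_S(\Phi_u(G),S)\longrightarrow\Hom_S(\Phi_u(eA),S)
$$
is a quotient of $\Ext^d_S(\Phi_u(\IK),S)$, by Proposition~\ref{transfer}. The module $\Phi_u(\IK)$ lives in nonnegative degrees. By local duality (A3), the cokernel thus vanishes in all degrees $j>-d$.

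Take $j=n-l$ and $u=m-j$. By Lemma~\ref{dual}, the component of degree $j$ of the cokernel is the component of degree $n$ of $X^m/\sum_kX^mb_k$. Hence $X^m_n\subset X^mA_+$ for $n>l-d$.
\end{proof}

\begin{prop}\label{poly}
The series $q$ is a polynomial, and it is a product of cyclotomic polynomials. Put $c=\deg q$ and $\ell=d+c$. Then $q_n=q_{c-n}$ for all $n$, the terms of $F$ have finite rank, and
\begin{equation}\label{top}
\beta_{ij}(\IK)=0\quad\mbox{for } j-i>c,\qquad\beta_{d\ell}(\IK)=1 .
\end{equation}
\end{prop}

\begin{proof}
Since $F_d\neq0$, there is an $l$ as in Lemma~\ref{gen}. That lemma gives
$$
w_{m-n}\,s_n\le\sum_{j\le l-d}w_{m-j}\,s_j\,a_{n-j},
$$
and in the limit $s_n\le\sum_{j\le l-d}s_j\,a_{n-j}$. With $C=\sum_{j\le l-d}s_j$ we deduce
$$
q(t)P_A(t)=(1-t)^{-d}\le C\,P_A(t)\qquad\mbox{for } 0\le t<1 .
$$
Here both $q$ and $P_A$ converge, as their coefficients lie between $0$ and $s_n$. Letting $t\to1$ we find $\sum_nq_n\le C$. The $q_n$ are nonnegative integers, so only finitely many of them are nonzero.

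The polynomial $q$ has no zero in the open unit disc, because $qP_A=(1-t)^{-d}$ there. The product of the moduli of its complex zeros is $1/q_c\le1$. Hence $q_c=1$ and all zeros lie on the unit circle. By Kronecker's theorem they are roots of unity. They are also permuted by inversion, with multiplicities, which gives $t^cq(1/t)=q(t)$.

The finiteness of the ranks and the vanishing in \eqref{top} follow from \eqref{bounds}. Finally, compare the coefficients of $t^\ell$ in $\sum(-1)^i\beta_{ij}(\IK)t^j=(1-t)^dq(t)$. This gives $\beta_{d\ell}(\IK)=q_c=1$.
\end{proof}

\begin{rema}
The use of Kronecker's theorem is the standard one for algebras with a finite resolution of $\IK$; see for instance \cite{sz97}.
\end{rema}

\subsection{Poincar\'e duality}
Up to errors of size $o(w)$, the module $\Phi_m(\IK)$ now behaves like a module of finite length.

\begin{lemm}\label{asymp}
For every $j$,
$$
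\dim H^i(X^m\otimes_AF^\vee)_j=
\begin{cases}
o(w)&\mbox{if } i\ne d,\\
q_{-j-d}\,w+o(w)&\mbox{if } i=d.
\end{cases}
$$
\end{lemm}

\begin{proof}
By Lemma~\ref{dual} and Proposition~\ref{transfer}, the space in question is $\Ext^i_S(N,S)_j$ with $N=\Phi_{m-j}(\IK)$. By \eqref{betti} and \eqref{top} we have $\reg N\le c$. Consider the exact sequence
$$
0\to N_{>c}\to N\to N/N_{>c}\to0 .
$$
By (A4) and (A2), the $i$-th term of the minimal resolution of $N_{>c}$ is a sum of at most $\binom di\dim N_{c+1}$ copies of $S(-c-1-i)$. Since $q_{c+1}=0$, formula \eqref{hilb} gives $\dim N_{c+1}=o(w)$. Thus $\dim\Ext^i_S(N_{>c},S)_j=o(w)$ for all $i$.

The quotient $N/N_{>c}$ has finite length, and its component of degree $n$ has dimension $q_nw+o(w)$ for every $n$. The result follows from (A3) and the long exact sequence of $\Ext$.
\end{proof}

\begin{prop}\label{gor}
One has $\Ext^i_A(\IK,A)=0$ for $i\ne d$, and $\Ext^d_A(\IK,A)\simeq\IK(\ell)$.
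\end{prop}

\begin{proof}
Put $E^i=\Ext^i_A(\IK,A)=H^i(F^\vee)$ and $U^m=X^m/X^mA_+$. We first show that $X^m$ is almost free.

Since $F$ is minimal and $\beta_{d\ell}(\IK)\ne0$, the left module $E^d$ maps onto $\IK(\ell)$. Hence $H^d(X^m\otimes_AF^\vee)=X^m\otimes_AE^d$ maps onto $U^m(\ell)$. Lemma~\ref{asymp} in degree $j=n-\ell$, and the symmetry of $q$, give
\begin{equation}\label{Ubound}
\dim U^m_n\le q_{c-n}\,w+o(w)=q_n\,w+o(w).
\end{equation}
Consider a minimal free cover,
\begin{equation}\label{cover}
0\to K^m\to U^m\otimes A\to X^m\to0 .
\end{equation}
In degree $n$, the dimension of the middle term is at most
$$
\sum_kq_k\,a_{n-k}\,w+o(w)=s_n\,w+o(w),
$$
by \eqref{Ubound} and \eqref{defq}. The last term has dimension $s_n\,w+o(w)$. It follows that $\dim K^m_n=o(w)$. As $a_0=1$, it also follows that \eqref{Ubound} is an equality up to $o(w)$.

Tensor \eqref{cover} with $F^\vee$, a bounded complex of free modules of finite rank. We get an exact sequence of complexes, and the first of them has dimension $o(w)$ in each fixed degree. Therefore
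$$
\dim(U^m\otimes E^i)_j=\dim H^i(X^m\otimes_AF^\vee)_j+o(w).
$$
Divide by $w$ and pass to the limit, using Lemma~\ref{asymp} and the fact that $E^i$ is bounded below. We obtain $q(t)P_{E^i}(t)=0$ for $i\ne d$, and
$$
q(t)\,P_{E^d}(t)=t^{-d}q(1/t)=t^{-\ell}q(t).
$$
Thus $E^i=0$ for $i\ne d$, while $E^d$ is one-dimensional and sits in degree $-\ell$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $A$ be a graded algebra of finite global dimension $d$ which has a subexponential addition of order $d$. Then:
\begin{enumerate}
\item[(i)] $A$ is finitely presented and Artin--Schelter regular, and $\GK A=d$;
\item[(ii)] $P_A(t)^{-1}=(1-t)^dq(t)$, where $q$ is a product of cyclotomic polynomials and has nonnegative coefficients, and the bounds \eqref{bounds} hold;
\item[(iii)] the following are equivalent: $A$ is Koszul; $\dim A_1=d$; $P_A(t)=(1-t)^{-d}$.
\end{enumerate}
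\end{theo}

\begin{proof}
Point (ii) is contained in Propositions~\ref{limit} and~\ref{poly}. The modules $F_1$ and $F_2$ have finite rank, so $A$ is finitely presented. As $q(1)>0$, the rational function $P_A$ has a pole of order exactly $d$ at $t=1$, and it has no pole in the open unit disc. Hence $\GK A=d$. Proposition~\ref{gor} is the Gorenstein property on one side. It shows that $F^\vee$ is, up to shifts, a free resolution of the trivial left module, and dualizing once more gives the other side. This proves (i).

If $A$ is Koszul, then $\beta_{d\ell}(\IK)\ne0$ forces $\ell=d$, that is $q=1$. If $q=1$, then \eqref{bounds} shows that $A$ is Koszul. It remains to see that $q=1$ is equivalent to the vanishing of $q_1=d-\dim A_1$. The $S$-module $\Phi_m(\IK)$ is generated in degree zero, so \eqref{hilb} gives $q_n\le s_{n-1}\,q_1$ for $n\ge1$. This proves (iii).
\end{proof}

\begin{rema}
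Neither the addition nor the condition on growth can be omitted. The algebra $\IK\langle x,y\rangle/(yx)$ has global dimension $2$ and the Poincar\'e series of the plane, but it is not Gorenstein. There are even noetherian Koszul domains of global dimension $4$ and polynomial growth which are not Gorenstein \cite{rs12}. On the other hand $T(V)$, for $\dim V\ge2$, is a Hopf algebra of global dimension $1$ which is not Gorenstein.
\end{rema}

\section{The noetherian property}\label{se:noeth}

\subsection{A bound on multiplicities}
Call a module $M$ \emph{perfect} if only finitely many $\beta_{ij}(M)$ are nonzero. Then $h_M(n)$ is a polynomial in $n$ for large $n$. If this polynomial is not zero, we write its leading term as
$$
e(M)\,\frac{n^{\delta(M)-1}}{(\delta(M)-1)!},\qquad1\le\delta(M)\le d .
$$
If it is zero, then $M$ is finite-dimensional, since $\dim M_n\le h_M(n)$; in that case we put $\delta(M)=0$ and $e(M)=\dim M$. For $M\ne0$ the number $e(M)$ is a positive integer, because $h_M$ takes nonnegative integer values.

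\begin{lemm}\label{mult}
Let $M$ be perfect. Then $e(T)$ is bounded as $T$ runs over the perfect submodules of $M$.
\end{lemm}

\begin{proof}
Choose $b$ with $\beta_{ij}(M)=0$ for $j-i>b$. Let $T\ne0$ be a perfect submodule, and put $r=\delta(T)$.

Suppose that $r=0$, and let $j$ be the top degree of $T$. Then $\IK(-j)\subset M$. Since $\Tor_{d+1}$ vanishes, $\Tor_d^A(\IK(-j),\IK)$ injects into $\Tor_d^A(M,\IK)$. Hence $j+\ell\le b+d$, so that $T\subset M_{\le b}$.

Suppose that $r\ge1$. We show that $e(T)\le h_M(b+1)$. Fix $n>b$ with $\beta_{ij}(T)=0$ for $j-i>n$. Let $\cT\subset\cN$ be the sheaves on $\IP^{d-1}$, over an algebraic closure of $\IK$, defined by $\Phi_m(T)\subset\Phi_m(M)$. By \eqref{betti}, $\cN$ is $b$-regular and $\cT$ is $n$-regular, for every $m$. Restricting to $i$ general hyperplanes, chosen for each $m$, we get sheaves $\cT_i\subset\cN_i$. By (A5) they satisfy the same regularity bounds, and there are exact sequences
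\begin{equation}\label{hyper}
0\to\cT_i(-1)\to\cT_i\to\cT_{i+1}\to0,\qquad0\to\cN_i(-1)\to\cN_i\to\cN_{i+1}\to0 .
\end{equation}
Thus $h^0(\cT_i(n))$ is the value at $n$ of the $i$-th difference of the Hilbert polynomial of $\cT$. By \eqref{betti}, this Hilbert polynomial divided by $w$ tends to the polynomial which eventually agrees with $h_T$. Therefore
$$
h^0(\cT_{r-1}(n))=e(T)\,w+o(w),\qquad h^0(\cT_r(n))=o(w).
$$
The number $h^0(\cT_r(j))$ is nondecreasing in $j$, so it is $o(w)$ for all $j\le n$. The first sequence in \eqref{hyper} then gives $h^0(\cT_{r-1}(b+1))=e(T)\,w+o(w)$.

Since $H^1(\cN_i(b))=0$, the second sequence in \eqref{hyper} gives
$$
h^0(\cT_{r-1}(b+1))\le h^0(\cN_{r-1}(b+1))\le h^0(\cN(b+1))=\dim\Phi_m(M)_{b+1}.
$$
We conclude by \eqref{hilb}.
\end{proof}

\subsection{Two sufficient conditions}

\begin{theo}\label{noeth}
Let $A$ and $(Z,\sigma)$ be as in Theorem~\ref{main}. Suppose that $A$ is right graded coherent, or that $Z$ is a domain. Then $A$ is a right noetherian domain.
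\end{theo}

\begin{proof}
As $A$ is $\IN$-graded, it is enough to consider graded right ideals and homogeneous elements.

Assume first that $A$ is coherent, so that all finitely presented modules are perfect. Suppose that $J_1\subsetneq J_2\subsetneq\cdots$ are finitely generated graded right ideals. Choose $i_0$ for which $r=\max_{j>i_0}\delta(J_j/J_{i_0})$ is as small as possible. Since $\delta$ does not increase on passing to a quotient, we can find $i_0<i_1<i_2<\cdots$ with $\delta(J_{i_{k+1}}/J_{i_k})=r$ for all $k$. By additivity, $e(J_{i_k}/J_{i_0})\ge k$. This contradicts Lemma~\ref{mult} for $M=A/J_{i_0}$. So $A$ is right noetherian.

For a perfect module put $\rk M=\sum_{i,j}(-1)^i\beta_{ij}(M)$. This integer is additive in exact sequences. By \eqref{betti}, the rank of $\Phi_m(M)$ over $S$ is $w\rk M+o(w)$. Let $J$ be a graded right ideal with $J_n\ne0$, and let $\rho$ be the rank of $\Phi_m(J)\subset S^{w}$. A suitable coordinate projection embeds $\Phi_m(J)$ in $S^{\rho}$, whence
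$$
\rho\,s_n\ge\dim\Phi_m(J)_n\ge w+o(w).
$$
Thus $\rk J>0$, and so $\rk J\ge1$. Now let $a\ne0$ be homogeneous. The ranks of $aA$ and of the right annihilator of $a$ add up to $1$, so the annihilator is zero. Hence $A$ is a domain.

Assume next that $Z$ is a domain. Then so is $A$, since $\sigma_1$ is injective. By \eqref{folner}, for nonzero $\zeta,\eta\in Z$ the spaces $\zeta Z_{\le m}$ and $\eta Z_{\le m}$ meet nontrivially for some $m$. So $Z$ is a right Ore domain; let $D$ be its division ring of fractions. The functor $M\mapsto M\otimes_AD[z]$ is exact, by Proposition~\ref{transfer} and the flatness of $D$ over $Z$. It kills no nonzero module, because setting $z=0$ gives $(M/MA_+)\otimes D$. A strictly increasing chain of graded right ideals of $A$ would thus give a strictly increasing chain of right ideals of the noetherian ring $D[z]$.
\end{proof}

\begin{rema}
The use of integral multiplicities to exclude zero divisors goes back to \cite{atv91}, where noetherian regular algebras of dimension at most four are treated. We expect the conclusion of Theorem~\ref{noeth} to hold without either extra hypothesis, but we have no proof of this.
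\end{rema}

\section{Families of examples}

\subsection{Braided Hopf algebras}
Theorem~\ref{main} and Proposition~\ref{braided} together give the alternative announced in the introduction.

\begin{coro}\label{hopf}
Let $A$ be a braided Hopf algebra of finite global dimension $d$, over any field. Either $A$ has exponential growth, or it is Artin--Schelter regular with $\GK A=d$. The first case occurs as soon as $\dim A_n$ exceeds, for some $n$, the number of monomials of degree $n$ in $d$ commuting variables.
\end{coro}

In particular, the Nichols algebra of an $\cR$-matrix is regular if and only if it has finite global dimension and subexponential growth.

\subsection{Quadratic algebras}
For the algebras \eqref{AR} we recover the conclusions drawn in \cite{dvl1} from involutivity, now with no condition on the eigenvalues of $\cR$.

\begin{coro}
Let $\cR$ be any invertible solution of the Yang--Baxter equation on a space of dimension $N$. Suppose that $A_{\cR}$ is Koszul of subexponential growth, and that its Koszul dual $A_{\cR}^!$ is finite-dimensional. Then $A_{\cR}$ is Gorenstein of global dimension $N$, and
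$$
P_{A_{\cR}}(t)=(1-t)^{-N},\qquad P_{A_{\cR}^!}(t)=(1+t)^N .
$$
\end{coro}

\begin{proof}
The global dimension of a Koszul algebra $A$ is the top degree of $A^!$, and one has $P_A(t)P_{A^!}(-t)=1$. It remains to apply \S\ref{se:R}, Proposition~\ref{braided} and Theorem~\ref{main}.
\end{proof}

\subsection{Quotient spaces}
Definition~\ref{def:add} also applies to many algebras which are not Hopf algebras.

\begin{coro}
Let $A$ be a braided Hopf algebra of subexponential growth, and let $B$ be a graded subalgebra over which $A$ is free on one side. If $B$ has finite global dimension, then it is finitely presented and Artin--Schelter regular, and $\GK B$ equals that dimension. The hypothesis on the global dimension holds for $B$ whenever it holds for $A$.
\end{coro}

\begin{proof}
Passing to opposite algebras if necessary, we may suppose that $A$ is free as a left $B$-module. The additions of Proposition~\ref{braided} then restrict to subexponential additions on $B$, and Theorem~\ref{main} applies. For the last assertion, a resolution of $\IK$ by free left $A$-modules is also a resolution by free left $B$-modules.
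\end{proof}

The freeness holds, for instance, for the graded one-sided coideal subalgebras of a connected Hopf algebra in a category of Yetter--Drinfeld modules \cite[\S6.3]{hs20}. These subalgebras describe the quotients of the noncommutative vector space by its subgroups.

\appendix

\section{Graded algebras and polynomial modules}\label{app}

Let $A$ be a graded algebra. Every module has a minimal free resolution, whose $i$-th term is $\oplus_jA(-j)^{\beta_{ij}(M)}$. The global dimension of $A$ is the length of this resolution for $M=\IK$. The algebra is \emph{Koszul} if $\beta_{ij}(\IK)=0$ for $j\ne i$. It has \emph{subexponential growth} if $P_A(t)$ converges for $|t|<1$, and \emph{exponential growth} otherwise. When $A$ is finitely generated,
$$
\GK A=\limsup_{n\to\infty}\frac{\log\dim A_{\le n}}{\log n}.
$$
An algebra of global dimension $d<\infty$ is \emph{Gorenstein} if $\Ext_A^i(\IK,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. It is \emph{Artin--Schelter regular} if, in addition, $\dim A_n$ is bounded by a polynomial in $n$. Finally, $A$ is \emph{right graded coherent} if its finitely generated graded right ideals are finitely presented; the finitely presented modules then form an abelian category.

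Let now $N$ be a finitely generated graded module over $S=\IK[z_1,\dots,z_d]$, with Betti numbers $\beta^S_{ij}(N)$. Its regularity $\reg N$ is the largest $j-i$ for which $\beta_{ij}^S(N)\ne0$. The first of the following facts is a case of the acyclicity lemma of Peskine and Szpiro \cite{ps73}. For the others see \cite{ei05}.

\begin{enumerate}
\item[(A1)] Let $0\to G_d\to\dots\to G_0$ be a complex of finitely generated graded free $S$-modules. If $H_i(G)$ has finite length for all $i>0$, then $H_i(G)=0$ for all $i>0$.

\item[(A2)] One has $\beta^S_{ij}(N)\le\binom di\dim N_{j-i}$, as one sees by computing $\Tor$ with the Koszul complex.

\item[(A3)] The space $\Ext^d_S(N,S)_j$ is dual to the component of degree $-j-d$ of the largest submodule of finite length of $N$. If $N$ has finite length, then $\Ext_S^i(N,S)=0$ for $i\ne d$.

\item[(A4)] If $\reg N\le c$, then $\beta^S_{ij}(N_{>c})=0$ for $j\ne i+c+1$.

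\item[(A5)] Let $\IK$ be infinite and $\reg N\le b$. The sheaf $\cN$ on $\IP^{d-1}$ defined by $N$ is $b$-regular, that is $H^i(\cN(n))=0$ for $i>0$ and $n\ge b-i$. Moreover $N_n=H^0(\cN(n))$ for $n>b$. A general linear form is a nonzero divisor on any finite collection of coherent sheaves. The restriction of a $b$-regular sheaf to a general hyperplane is $b$-regular.
\end{enumerate}

\end{document}
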